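# Rainbow commonness of forests: a converse to Sun's theorem and the solution for paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun proved that a graph containing a cycle is $r$-rainbow uncommon for every admissible number $r$ of colours. We prove the converse. Every forest with $m$ edges is $r$-rainbow common for all $r\ge Cm^2$, and for all $r\ge C_\Delta m$ if its maximum degree is at most $\Delta$. The linear bound is sharp up to the constant, since long paths are $r$-rainbow uncommon for all $m\le r\le 1.23m$. We also show that the path with $m$ edges is rainbow common if and only if $m\le 3$. This proves one conjecture of De Silva, Si, Tait, Tunçbilek, Yang and Young and disproves another. It also disproves the conjecture of Bates et al. that all forests are rainbow common.

## 1. Introduction

Let $H$ be a graph with $m$ edges and let $r\ge m$. A copy of $H$ in an edge-coloured complete graph is *rainbow* if its edges have distinct colours. In a uniformly random $r$-colouring, a given copy is rainbow with probability
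$$\rho_r(m)=\prod_{j=0}^{m-1}\Big(1-\frac jr\Big).$$
The graph $H$ is *$r$-rainbow common* if, in every $r$-colouring of a large complete graph, the proportion of copies of $H$ that are rainbow is at most $\rho_r(m)+o(1)$. Otherwise it is *$r$-rainbow uncommon*. It is *rainbow common* (respectively *rainbow uncommon*) if it has that property for every $r\ge m$.

### Previous results

Erdős and Hajnal [4] showed that $K_3$ is $3$-rainbow uncommon. De Silva et al. [3] showed that $K_s$ is $\binom s2$-rainbow uncommon for all $s\ge4$. The strongest general result is the following.

**Theorem (Sun [8]).** *Every graph that contains a cycle is rainbow uncommon.*

For forests, the only previous result we know of is that of [3], that disjoint unions of stars are rainbow common. We do not use it. The following conjectures were made.

* **(A)** The path with three edges is $3$-rainbow common [3]. A flag algebra computation in [3] gave the upper bound $0.22222241$, against the conjectured $2/9$.
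* **(B)** The path with $m$ edges is $m$-rainbow common for every $m$ (recorded in [8]).
* **(C)** A graph is rainbow common if and only if it is a forest (Bates et al. [1]).
* **(D)** Every $r$-rainbow uncommon graph is $(r+1)$-rainbow uncommon [3].

Statements (A) and (C) still appear as conjectures in the 2026 paper [2, §3.2.4]. Sun also noted that no graph was known to be neither rainbow common nor rainbow uncommon.

### New results

**Theorem 1.** *There is an absolute constant $C$, and for each $\Delta$ a constant $C_\Delta$, with the following property. Let $H$ be a forest with $m$ edges and maximum degree at most $\Delta$. If*
$$r\ge\min(Cm^2,\ C_\Delta m),$$
*then $H$ is $r$-rainbow common. Moreover, unless $H$ is a matching, the optimal limit colourings are exactly those in which almost every vertex sees each colour with density $1/r$.*

Together with Sun's theorem, this gives exact characterisations.

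**Corollary 2.** *A graph is rainbow uncommon if and only if it contains a cycle. For $r\ge C\,e(H)^2$, a graph $H$ is $r$-rainbow common if and only if it is a forest.*

Some lower bound on $r$ is necessary. Let $P_m$ denote the path with $m$ **edges**.

**Theorem 3.**

1. *If $m\le3$, then $P_m$ is rainbow common.*
2. *If $m\ge4$, then $P_m$ is $m$-rainbow uncommon.*
3. *If $m$ is sufficiently large, then $P_m$ is $r$-rainbow uncommon for all $m\le r\le1.23m$. For $r=m$, the random colouring is beaten by a factor of at least $1.02^m$.*

Thus (A) is true, while (B) and (C) are false. By Theorems 1 and 3, every $P_m$ with $m\ge4$ is neither rainbow common nor rainbow uncommon, and is a counterexample to (D). Part 3 also shows that $C_\Delta m$ cannot be replaced by $(1+o(1))m$ for any $\Delta\ge2$.

We do not know whether $C_\Delta$ can be taken independent of $\Delta$, and we do not optimise the constants.

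## 2. Preliminaries

An *$r$-colouring kernel* is a tuple $W=(W_1,\dots,W_r)$ of symmetric measurable functions $[0,1]^2\to[0,1]$ with $\sum_iW_i=1$. Give the vertices of $H$ independent uniform labels $x_v\in[0,1]$. Given the labels, colour the edges independently, with $uv$ receiving colour $i$ with probability $W_i(x_u,x_v)$. Let $Z=Z(H,W)$ be the probability that $H$ is rainbow.

By the compactness theorem for limits of edge-coloured graphs [6, Chapter 17], $\max_WZ(H,W)$ is attained and equals the limiting maximum proportion of rainbow copies. So $H$ is $r$-rainbow common if and only if $Z(H,W)\le\rho_r(m)$ for all $W$.

Define the probability vectors
$$d(x)=\int W(x,y)\,dy,\qquad p=\int d(x)\,dx .$$
We write $\|\cdot\|$ for the Euclidean norm and $\mathsf e_k$ for the $k$th elementary symmetric polynomial. We ignore isolated vertices, write $k_v$ for the degree of $v$, and call $v$ *inner* if $k_v\ge2$.

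Call $W$ *regular* if $d_i(x)=1/r$ for all $i$ and almost all $x$. If $H$ is a forest and $W$ is regular, then integrating out leaves one at a time gives $Z=\rho_r(m)$. If $H$ is a matching, then $Z=m!\,\mathsf e_m(p)\le\rho_r(m)$ by Maclaurin's inequality. For Theorem 1 it therefore suffices to show that, when $H$ is not a matching, every maximiser is regular.

**Splitting colours.** For each colour with $p_i\ge 8/r$, replace $W_i$ by $\lfloor rp_i/4\rfloor$ new colours, each with kernel $W_i/\lfloor rp_i/4\rfloor$. This does not decrease $Z$, and it does not increase $\max_id_i(x)$ or $\|d(x)\|$. Each new colour has density in $[4/r,8/r]$.

Let $n\ge r$ be the resulting number of colours. For the new kernel put $\sigma=\sum_{i=1}^n(p_i-1/n)^2$. There are at least $n-r$ new colours, so $\sigma\ge9(n-r)/r^2$. Hence after splitting
$$\max_ip_i\le\frac8r,\qquad 0\le\frac1r-\frac1n\le\frac\sigma9. \tag{1}$$
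In particular, if $\sigma=0$ then no colour was split.

## 3. Paths: proof of Theorem 3

### Part 1

The case $m=1$ is trivial. For $m=2$ we have $Z=1-\int\|d\|^2\le1-1/r$.

Let $m=3$. Put $g_i=d_i-1/r$, $\delta=\int\|g\|^2$ and $\sigma=\|\int g\|^2$. Inclusion–exclusion gives
$$Z=1-2\int\|d\|^2-\|p\|^2+2\sum_i\iint d_i(x)W_i(x,y)d_i(y)=\rho_r(3)-\Big(2-\frac4r\Big)\delta-\sigma+2S,$$
where $S=\sum_i\iint W_i(x,y)g_i(x)g_i(y)$.

A vector $a\in\mathbb R^r$ with coordinate sum zero satisfies $a_i^2\le(1-1/r)\|a\|^2$. Therefore
$$g_i(x)g_i(y)\le\tfrac14\big(g_i(x)+g_i(y)\big)^2\le\frac{r-1}{4r}\|g(x)+g(y)\|^2 .$$
The right side does not depend on $i$, and $\sum_iW_i=1$. So $2S\le(1-1/r)(\delta+\sigma)$, and for $r\ge3$
$$Z\le\rho_r(3)-\frac{r-3}r\,\delta-\frac\sigma r\le\rho_r(3).$$

### Part 2

For $m=4$, divide $[0,1]$ into three equal parts. Give the three pairs of distinct parts the colours $1,2,3$, and use colour $4$ inside the parts. A path is rainbow exactly when its sequence of parts goes once around the triangle ($6$ ways) with one pause ($4$ positions). Thus
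$$Z=\frac{24}{3^5}=\frac8{81}>\frac3{32}=\rho_4(4).$$

For $m\ge5$ we use the following *cut kernel*. Fix a set $B$ of measure $b$. Pairs with exactly one point in $B$ receive a uniform colour from $\{1,2\}$. All other pairs receive a uniform colour from $\{3,\dots,r\}$.

Take $r=m$ and $b=1/m$. A rainbow path must cross the cut exactly twice. Given that it does, it is rainbow with probability $\frac12\rho_{m-2}(m-2)$. For each $1\le j\le m$, there are $(m-j)+(j-1)=m-1$ patterns with two crossings and $j$ vertices in $B$. It follows that
$$\frac Z{\rho_m(m)}=\frac{\sum_{j=1}^m(m-1)^j}{2m^2(m-2)^{m-2}} .$$
For $m=5$ this is $1364/1350>1$. For $m\ge6$, the three largest terms of the sum give the lower bound
$$\frac{m^2-m+1}{2m^2}\Big(1+\frac1{m-2}\Big)^{m-2}\ge\frac{31}{72}\cdot\frac{625}{256}>1,$$
since both factors increase with $m$.

### Part 3

By passing to subsequences, it suffices to treat $m\to\infty$ with $m/r\to\alpha\in[1/1.23,1]$. Use the cut kernel with $b=\lambda/m$, where $\lambda=1-2(1-\alpha)^2$.

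With probability $e^{-\lambda}+o(1)$, no vertex lies in $B$. With probability $\lambda e^{-\lambda}+o(1)$, exactly one vertex does and it is inner. Also
$$\frac{\rho_{r-2}(m)}{\rho_r(m)}\to(1-\alpha)^2e^{2\alpha},\qquad\frac{\rho_{r-2}(m-2)}{\rho_r(m)}\to e^{2\alpha}.$$
Hence
$$\liminf\frac Z{\rho_r(m)}\ge e^{2\alpha-\lambda}\Big((1-\alpha)^2+\frac\lambda2\Big)=\tfrac12e^{1-2\alpha(1-\alpha)}\ge\tfrac12e^{0.695}>1 .$$

Finally let $r=m$ and $q=\lfloor m/8\rfloor$. Take disjoint sets $B_1,\dots,B_q$ of measure $1/m$, and let $A$ be the rest of $[0,1]$. Colour pairs between $A$ and $B_j$ uniformly from $\{2j-1,2j\}$. Colour all other pairs uniformly from the remaining $m-2q$ colours.

Consider the outcomes in which $q$ pairwise non-adjacent inner vertices lie one in each $B_j$, and all other vertices lie in $A$. These give
$$Z\ge\binom{m-q}q\frac{q!}{(2m)^{q}}\Big(1-\frac qm\Big)^{m+1-q}\rho_{m-2q}(m-2q).$$
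By Stirling's formula,
$$\liminf\frac1m\ln\frac Z{\rho_m(m)}\ge\frac{1-\ln2}8+\frac74\ln\frac78-\frac34\ln\frac34>0.0204>\ln1.02. \qquad\blacksquare$$

## 4. All forests: the bound $r\ge Cm^2$

In this section implied constants are absolute, and $\varepsilon=m^2/r$ is sufficiently small. Let $H$ be a forest whose maximum degree is exactly $\Delta\ge2$. Let $N=\sum_v\binom{k_v}2$ be the number of pairs of adjacent edges. Then
$$\sum_{v\text{ inner}}k_v\le2\min(m,N),\qquad\Delta^2\le\sum_{v\text{ inner}}k_v^2\le4N. \tag{2}$$
Let $W$ be a maximiser, so that $Z\ge\rho_r(m)\ge1-\varepsilon$.

We first use optimality to bound the colour degrees of $W$. We then expand $Z$ exactly as a sum of terms that each carry two factors measuring irregularity.

### 4.1. A maximiser has small colour degrees

**Lemma 4.** *For all $i$ and almost all $x$, we have $d_i(x)\le\theta:=2\varepsilon/N$.*

*Proof.* **Step 1: conditioning on one vertex.** This step is a variant of Zykov symmetrisation. Let $Z_v(x)$ be the probability that $H$ is rainbow given $x_v=x$. Let $Z_v^*$ be the probability that $H$ is rainbow when the edges at $v$ instead receive independent uniform colours.

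Make $W$ uniform on all pairs meeting a set $A$. This changes $Z$ by
$$\int_A\sum_v\big(Z_v^*-Z_v(x)\big)\,dx+O_H(|A|^2).$$
By maximality, the integrand is nonpositive almost everywhere. So for almost all $x$,
$$\sum_v\big(Z(H-v,W)-Z_v(x)\big)\le\sum_v\big(Z(H-v,W)-Z_v^*\big)\le\sum_v\frac{k_vm}r=2\varepsilon .$$
Each term on the left is nonnegative, and $Z(H-v,W)\ge1-\varepsilon$. Hence
$$Z_v(x)\ge1-3\varepsilon\quad\text{for every }v. \tag{3}$$
Call $x$ *good* if (3) holds.

Give a vertex of degree $\Delta$ a good label $x$, and let $Y$ count the monochromatic pairs of edges at that vertex. Then $\mathbb EY=\lambda:=\binom\Delta2\|d(x)\|^2$. Since $\sum_id_i^3\le\|d\|^3$, we also have $\mathbb EY^2\le\lambda+(2\lambda)^{3/2}+\lambda^2$. Therefore
$$3\varepsilon\ge\mathbb P(Y>0)\ge\frac{(\mathbb EY)^2}{\mathbb EY^2}\ge\frac{\min(1,\lambda)}5,$$
which gives
$$\|d(x)\|^2\le60\varepsilon/\Delta^2\quad\text{for good }x. \tag{4}$$

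**Step 2: conditioning on a small subtree.** We claim the following.

$(*)$ *Let $S$ be a connected set of at most three vertices of $H$. Given any good labels on $S$, the edges not contained in $S$ have distinct colours with probability $1-O(\varepsilon)$.*

For $s\in S$, consider the pairs of edges that avoid $S\setminus\{s\}$. By (3), the probability that any of these pairs is monochromatic is at most $3\varepsilon$.

There are at most $3\Delta^2$ other pairs. They have the form $sv,s'v'$ with distinct $s,s'\in S$ and $v,v'\notin S$. Since $H$ is a forest, $v\ne v'$. So each such pair is monochromatic with probability $\langle d(x_s),d(x_{s'})\rangle\le60\varepsilon/\Delta^2$. This proves $(*)$.

**Step 3: recolouring edges.** Define
$$L_i(x,y)=\sum_{(a,b)}\mathbb P\big(H-ab\text{ is rainbow and uses colour }i\ \big|\ x_a=x,\ x_b=y\big).$$
The sum is over ordered pairs of adjacent vertices, and $H-ab$ denotes deletion of the edge. We have $\sum_iL_i\le2m^2$.

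The derivative of $Z$ in a symmetric direction $U$ with $\sum_iU_i=0$ is $-\frac12\sum_i\iint U_iL_i$. By maximality, for almost all $(x,y)$,
$$W_i(x,y)>0\ \Longrightarrow\ L_i(x,y)=\min_jL_j(x,y)\le2\varepsilon .$$
So for almost every good $x$ with $d_i(x)>0$, there is a good $y$ with $L_i(x,y)\le2\varepsilon$. Fix such $x$ and $y$.

Let $b,b'$ be distinct neighbours of a vertex $a$, put $S=\{a,b,b'\}$, and condition on $x_a=x$, $x_b=y$. By $(*)$ for $\{a,b\}$, the graph $H-ab$ uses colour $i$ with probability at most $L_i(x,y)+O(\varepsilon)=O(\varepsilon)$. The same bound therefore holds for $H-S$, whose colours are independent of the labels on $S$.

The edge $ab'$ has colour $i$ with probability $d_i(x)$. Condition also on this event and on $x_{b'}$, which is almost surely good. Then $H-ab$ is rainbow unless one of the following happens:

* the event in $(*)$ fails for $S$;
* $H-S$ uses colour $i$;
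* one of the at most $3\Delta$ edges leaving $S$ has colour $i$.

Using (4) for the last case, these have total probability $O(\sqrt\varepsilon)\le\frac12$.

For fixed $(a,b)$, the events "$H-ab$ is rainbow and $ab'$ has colour $i$" are disjoint for different $b'$. There are $2N$ triples $(a,b,b')$. Hence $2\varepsilon\ge L_i(x,y)\ge Nd_i(x)$. $\square$

### 4.2. An exact expansion

Now split colours, and keep the notation $W,d,p,Z$ for the new kernel. Then (1) holds, $d_i\le\theta$ almost everywhere, and $Z\ge\rho_r(m)$. Put
$$\nu=(1/n,\dots,1/n),\qquad\bar g=p-\nu,\qquad\delta=\int\|d(x)-\nu\|^2dx\ \ge\ \|\bar g\|^2=\sigma,$$
and
$$\Gamma=N\delta+\Big(\binom m2-N\Big)\sigma\ \ge\ \max\Big(N\delta,\binom m2\sigma\Big).$$
Let $h_v=d(x_v)-\nu$ if $v$ is inner, and let $h_v=\bar g$ otherwise. In both cases $h_v$ has coordinate sum zero and $\mathbb Eh_v=\bar g$.

For vectors $(b_e)_{e\in E(H)}$ in $\mathbb R^n$, let $\operatorname{per}(b)=\sum_c\prod_eb_e(c(e))$, where $c$ ranges over injections $E(H)\to[n]$. This form is multilinear. The probability $Z$ is its expectation when each slot $uv$ contains $W(x_u,x_v)$.

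Root each component and process the edges one at a time, each after all the edges below it. When we reach $e=uv$, with $v$ the child, the variable $x_v$ occurs only in slot $e$. Integrate it out. If $k_u=1$, integrate out $x_u$ as well. The slot now contains $\nu+h_u$. Set aside the term $T_e$ containing $h_u$, and continue with the term containing $\nu$. At the end,
$$Z=\rho_n(m)+\sum_eT_e.$$

In $T_e$, apply the same procedure to the edges not yet processed, now with $u$ as a root. The final term is $\mathbb E\operatorname{per}(h_u,\nu,\dots,\nu)=0$. Thus
$$Z=\rho_n(m)+\sum_{\{e,f\}}T_{ef}, \tag{5}$$
with one term for each of the $\binom m2$ pairs of edges.

In $T_{ef}$, the slots $e$ and $f$ contain $h_u$ and $h_w$ for certain endpoints $u\in e$ and $w\in f$. We have $u=w$ exactly for the $N$ adjacent pairs. Any given $\{u,w\}$ arises from at most $k_uk_w$ pairs.

Each of the other $m-2$ slots contains either $W$ or $\nu$. Call the corresponding edge *real* in the first case and *dummy* in the second. Colour real edges according to $W$, and colour dummy edges independently and uniformly. Let $c_a$ be the colour of edge $a$, and let $R$ be the event that these $m-2$ colours are distinct.

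Sum $h_u(i)h_w(j)$ over distinct unused colours $i,j$. Since $h_u$ and $h_w$ have coordinate sum zero, we obtain $T_{ef}=J_{ef}-I_{ef}$, where
$$I_{ef}=\mathbb E\big[1_R\langle h_u,h_w\rangle\big],$$
$$J_{ef}=\mathbb E\Big[1_R\Big(\sum_ah_u(c_a)\sum_ah_w(c_a)+\sum_ah_u(c_a)h_w(c_a)\Big)\Big].$$

**Lemma 5.** $\sum I_{ef}\ge(1-O(\varepsilon))\Gamma$.

*Proof.* For distinct edges $a,b$, let $\pi_{ab}=\theta+8/r$ if they are adjacent, and $\pi_{ab}=8/r$ otherwise. Conditionally on the label of any one vertex, $c_a=c_b$ has probability at most $\pi_{ab}$. Indeed, this is clear if either edge is a dummy. Of two adjacent real edges, one has an unconditioned outer endpoint. Of two disjoint real edges, one avoids the conditioned vertex.

Put $\pi_v=\sum_{a\ni v}\sum_{b\ne a}\pi_{ab}$, summing over all edges of $H$. Then $\sum_v\pi_v\le4N\theta+16m^2/r=24\varepsilon$.

If $u=w$, conditioning on $x_u$ gives $I_{ef}\ge(1-24\varepsilon)\delta$.

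Suppose $u\ne w$, and by symmetry let $k_u\le k_w$. Let $R'$ be the event $R$ with the edges at $u$ ignored. Let $R''$ be the event $R$ with the edges at both $u$ and $w$ ignored. Given any one label, $R'\setminus R$ has probability at most $\pi_u$, and $R''\setminus R'$ has probability at most $\pi_w$.

By Cauchy–Schwarz, replacing $R$ by $R'$ changes $I_{ef}$ by at most $\pi_u(\mathbb E\|h_u\|^2\,\mathbb E\|h_w\|^2)^{1/2}$. Now $x_u$ is independent of $(R',h_w)$, so $h_u$ may be replaced by $\bar g$. Next replace $R'$ by $R''$, at a cost of at most $\pi_w\sqrt{\sigma\delta}$. Then $h_w$ may be replaced by $\bar g$ as well. This gives
$$I_{ef}\ge(1-24\varepsilon)\sigma-(\pi_u+\pi_w)\sqrt{\sigma\delta}-1_{\{k_u\ge2\}}\pi_u\delta .$$

Sum the error terms with multiplicities at most $k_uk_w$, using (2). The first contributes $O(\varepsilon m\Delta\sqrt{\sigma\delta})=O(\varepsilon\Gamma)$. Since $k_uk_w\le k_w^2$, the second contributes at most $\delta\sum_u\pi_u\sum_{w\text{ inner}}k_w^2=O(\varepsilon N\delta)$. $\square$

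**Lemma 6.** $\sum|J_{ef}|=O(\varepsilon\Gamma)$.

*Proof.* Let $v\in\{u,w\}$, put $X_a=h_v(c_a)$, and condition on $x_v$.

There are at most $k_v$ real edges at $v$, and none unless $v$ is inner. For each of them, $X_a$ has conditional second moment at most $\theta\|h_v\|^2$.

For every other edge, $X_a$ has conditional second moment at most $8\|h_v\|^2/r$ and conditional mean $0$ or $\langle h_v,p\rangle$. Two such variables are conditionally independent unless their edges are equal or adjacent. There are at most $m+2N\le m^2$ ordered pairs of that kind.

The vector $h_v+\nu$ is a probability vector with mean $p$. So Jensen's inequality gives
$$\mathbb E\langle h_v,p\rangle^2=\mathbb E\langle h_v+\nu,\bar g\rangle^2\le\sum_ip_i\bar g_i^2\le8\sigma/r .$$
Altogether, $\mathbb E\big[(\sum_aX_a)^2+\sum_aX_a^2\big]=O(y_v^2)$, where
$$y_v=m\sqrt{\sigma/r}+1_{\{k_v\ge2\}}\Big(k_v\sqrt\theta+\sqrt{(m+N)/r}\Big)\sqrt\delta .$$
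Cauchy–Schwarz gives $|J_{ef}|=O(y_uy_w)$. By (2),
$$\sum|J_{ef}|=O\Big(\big(\textstyle\sum_vk_vy_v\big)^2\Big)=O\Big(\frac{m^4\sigma}r+N^2\theta\delta+\frac{\min(m,N)^2(m+N)\delta}r\Big).$$
This is $O(\varepsilon m^2\sigma+\varepsilon N\delta)=O(\varepsilon\Gamma)$. $\square$

By (5) and Lemmas 5 and 6, $Z\le\rho_n(m)-\Gamma/2$. By (1),
$$\rho_n(m)-\rho_r(m)\le\binom m2\Big(\frac1r-\frac1n\Big)\le\frac\Gamma9.$$
Since $Z\ge\rho_r(m)$, we get $\Gamma=0$. Hence $\sigma=\delta=0$, no colour was split, and the maximiser is regular. This proves Theorem 1 for $r\ge Cm^2$. $\blacksquare$

## 5. Bounded degree: the bound $r\ge C_\Delta m$

In this range $Z$ can be exponentially small, so the union bounds of Section 4 are not available. Instead we write $Z$ as an average of homomorphism densities in random complex kernels. This is in the spirit of the classical expression of a permanent as an integral over a torus, combined with a saddle-point normalisation.

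Fix $\Delta\ge2$. In this section, implied constants and the positive constants $c,c_0,C_1$ depend only on $\Delta$. We choose $\eta>0$ small in terms of $\Delta$, and then $\varepsilon>0$ small in terms of $\Delta$ and $\eta$. We prove Theorem 1 for all $m\le\varepsilon r$ by induction on $m$.

### 5.1. Reduction

Let $H$ be a forest of maximum degree at most $\Delta$ that is not a matching. Let $\ell$ be its number of inner vertices, so $1\le\ell\le m$. Suppose that $Z\ge\rho_r(m)$. We must show that $W$ is regular.

A two-edge path is monochromatic with probability $\kappa=\int\|d\|^2$. Deleting the three vertices of such a path from $H$ leaves a forest with $m'$ edges, where $m-3\Delta\le m'<m$. By induction,
$$(1-3\Delta\varepsilon)\rho_r(m')\le\rho_r(m)\le Z\le(1-\kappa)\rho_r(m').$$
So $\kappa\le3\Delta\varepsilon$.

Now split colours. This preserves the bounds on $\kappa$ and $Z$, and gives (1). For the new kernel, put
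$$\gamma(x)=d(x)-p,\qquad\tau=\int\|\gamma\|^2\le\kappa,\qquad Z_p=m!\,\mathsf e_m(p).$$
We will prove the two inequalities
$$Z_p\le\rho_r(m)\exp(-m^2\sigma/16), \tag{6}$$
$$Z\le Z_p\exp\big(-\ell\tau/4+O(\varepsilon m^2\sigma)\big). \tag{7}$$
Together with $Z\ge\rho_r(m)$, they force $\sigma=\tau=0$. Then no colour was split and $W$ is regular, as required.

**Proof of (6).** Write $\mathsf e_k=\mathsf e_k(p)$, with $\mathsf e_{-1}=0$. For $0\le k<m$, condition $k$ independent samples from $p$ to be distinct, and let $\chi_i$ be the probability that $i$ is among them. A further sample is new with probability
$$q_k=\frac{(k+1)\mathsf e_{k+1}}{\mathsf e_k}=1-\sum_ip_i\chi_i\in[1-8\varepsilon,1].$$

Let $k\ge1$, and let $p^{ij}$ be $p$ with coordinates $i,j$ deleted. Then $\chi_i-\chi_j=(p_i-p_j)\,\mathsf e_{k-1}(p^{ij})/\mathsf e_k$. The bounds on the $q$'s give $\mathsf e_{k-2}\le2m\,\mathsf e_{k-1}$ and $k\,\mathsf e_k\le\mathsf e_{k-1}$. Hence
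$$\mathsf e_{k-1}(p^{ij})\ge\mathsf e_{k-1}-(p_i+p_j)\mathsf e_{k-2}\ge(1-32\varepsilon)\mathsf e_{k-1}\ge k\,\mathsf e_k/2 .$$
Since $\sum_i\chi_i=k$, it follows that
$$\sum_ip_i\chi_i-\frac kn=\frac1n\sum_{i<j}(p_i-p_j)(\chi_i-\chi_j)\ge\frac{k\sigma}2 .$$
By (1), $q_k\le1-k/r-k\sigma/4\le(1-k/r)e^{-k\sigma/4}$. Multiplying over $k<m$ gives (6), because $\binom m2\ge m^2/4$. $\square$

The rest of the section proves (7).

### 5.2. Forest densities in nearly constant complex kernels

Let $K:[0,1]^2\to\mathbb C$ be symmetric with $|K|\le5$. We also regard $K$ as an integral operator on $L^2[0,1]$. The symbol $1$ denotes the constant kernel or function, and $\|\cdot\|_2$ is the Lebesgue $L^2$ norm. Put
$$t(H,K)=\int\prod_{uv\in E(H)}K(x_u,x_v)\prod_vdx_v,$$
$$s=\iint K,\qquad\phi(x)=\int K(x,y)\,dy-s,\qquad X=\|\phi\|_2^2 .$$
For a bounded function $\psi$ with $\int\psi=0$, define
$$Q(\psi)=\sum_v\int\big((1+\psi)^{k_v}-1\big)=\sum_{v\text{ inner}}\sum_{j=2}^{k_v}\binom{k_v}j\int\psi^j .$$
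If $\psi$ and $\psi'$ are bounded by $O(1)$, then
$$|Q(\psi)-Q(\psi')|=O\big(\ell\,(\|\psi\|_2+\|\psi'\|_2)\,\|\psi-\psi'\|_2\big). \tag{8}$$
In particular $Q(\phi)=O(\ell X)$.

**Lemma 7.**

(a) *Always $|t(H,K)-s^m|\le e^{O(m)}X$.*

(b) *If $\|K-1\|_{\rm op}\le\eta$, then $t(H,K)=s^m\exp\big(Q(\phi)+O(\eta\ell X)\big)$.*

*Proof.* (a) We have $t(H,K)-s^m=\sum_{\emptyset\ne F\subseteq E(H)}s^{m-|F|}\,t(F,K-s)$. If $F$ has a single-edge component, its term vanishes. Otherwise $F$ has two leaves on distinct edges. Integrating them out produces two factors $\phi$, so $|t(F,K-s)|\le10^mX$.

(b) We have $|s-1|\le\eta$. Dividing $K$ by $s$ changes $Q(\phi)$ by $O(\eta\ell X)$, by (8). So we may assume that $s=1$, $|K|\le10$ and $\|K-1\|_{\rm op}\le4\eta$. Then $\xi:=\|\phi\|_2\le4\eta$.

Single-edge components contribute a factor $1$, so discard them. Root each other component at an inner vertex. Working upwards from the leaves, define
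$$f_v=\prod_{w\text{ child of }v}\frac{Kf_w}{\lambda_w},\qquad\lambda_v=\int f_v .$$
Then $t(H,K)=\prod_v\lambda_v$, and $\lambda_v=1$ at leaves. We can write
$$\frac{Kf_w}{\lambda_w}=1+\phi+b_w,\qquad b_w=K\Big(\frac{f_w}{\lambda_w}-1\Big)=(K-1)\Big(\frac{f_w}{\lambda_w}-1\Big).$$

We claim that $\|f_v-1\|_2\le A\xi$ for all $v$, where $A=2\Delta\cdot11^\Delta$. Suppose this holds for each child $w$ of $v$. For small $\eta$ we get $|\lambda_w-1|\le A\xi\le\frac12$, so the recursion is well defined and $\|f_w/\lambda_w-1\|_2\le2A\xi$. Hence
$$\|b_w\|_2\le8A\eta\xi\le\xi,\qquad\|b_w\|_\infty\le20A\xi\le1 .$$
Each factor of $f_v$ is therefore bounded by $11$ and lies within $2\xi$ of $1$ in $L^2$. The claim for $v$ follows by telescoping the product.

Let $j_v$ be the number of children of $v$. Put $M_j=\int(1+\phi)^j-1$, so that $M_0=M_1=0$ and $M_j=O(\xi^2)$ for $j\le\Delta$. In the expansion of $f_v=\prod_w(1+\phi+b_w)$, any term containing some $b_w$ and a further factor $\phi$ or $b_{w'}$ has integral $O(\eta\xi^2)$. Thus
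$$\lambda_v=1+M_{j_v}+\sum_{w\text{ child of }v}\int b_w+O(\eta\xi^2).$$
We also have $\|f_w-(1+\phi)^{j_w}\|_2=O(\eta\xi)$ and $\lambda_w=1+O(\eta)$. By the symmetry of $K$,
$$\int b_w=\frac1{\lambda_w}\int\phi f_w=M_{j_w+1}-M_{j_w}+O(\eta\xi^2).$$

In particular $\lambda_v-1=O(\xi^2)$, so $\log\lambda_v=\lambda_v-1+O(\xi^4)$. Sum over the $\ell$ inner vertices. Since $k_v=j_v$ at roots and $k_v=j_v+1$ elsewhere, we obtain
$$\sum_v\log\lambda_v=\sum_vM_{k_v}+O(\eta\ell\xi^2)=Q(\phi)+O(\eta\ell\xi^2).\qquad\square$$

### 5.3. Random complex weights

Let $\zeta_1,\dots,\zeta_n$ be independent copies of $\zeta=4e^{\sqrt{-1}\,\vartheta}$, where $\vartheta$ has density $(1+\frac12\cos\vartheta)/(2\pi)$ on $[-\pi,\pi]$. Then
$$\mathbb E\zeta=1,\qquad\mathbb E\zeta^k=0\quad(k\ge2).$$
By (1) and continuity, there is $\mu\in[m,2m]$ with $\sum_i\mu p_i/(1+\mu p_i)=m$. Put
$$a_i=\frac{\mu/m}{1+\mu p_i},\qquad z_i=a_i\zeta_i,\qquad K=\sum_iz_iW_i .$$
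Then $\sum_ip_ia_i=1$, and $a_i$ is a $4m$-Lipschitz function of $p_i$. So (1) gives
$$|a_i-1|\le32\varepsilon,\qquad\beta:=\sum_ip_i(a_i-1)^2\le\frac{128m^2\sigma}r . \tag{9}$$
For the second bound, $\beta$ is a variance, so it is at most the second moment about $(\mu/m)/(1+\mu/n)$.

Thus $|K|\le5$, and Section 5.2 applies with $s=\sum_ip_iz_i$ and $\phi=\sum_iz_i\gamma_i$. From now on, $\mathbb E$, $\mathbb P$ and $\|\cdot\|_{L^q}$ refer to the $\zeta_i$. Put
$$\omega=(se^{1-s})^m,\qquad D=\tau+\beta .$$

The moments of $\zeta$ give
$$\mathbb E\big[z_i^ke^{-mp_iz_i}\big]=\begin{cases}(\mu/m)^k/(1+\mu p_i),&k=0,1,\\0,&k\ge2.\end{cases}$$
So the functional $F\mapsto\mathbb E[e^{m(1-s)}F(z)]$ takes the same positive value on all squarefree monomials of degree $m$, and vanishes on all other monomials of degree $m$.

The squarefree coefficients of $t(H,K)$ sum to $Z$, and those of $s^m$ sum to $Z_p$. This gives the exact identity
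$$\frac Z{Z_p}=\frac{\mathbb E\big[e^{m(1-s)}\,t(H,K)\big]}{\mathbb E\omega}. \tag{10}$$

We use two standard facts. Let $F$ be a bounded real $L$-Lipschitz function of a standard Gaussian vector.

* **(G1)** $\mathbb P(F\ge\mathbb EF+y)\le e^{-y^2/(2L^2)}$ for $y>0$ [5, Theorem 5.6].
* **(G2)** $\mathbb Ee^{F-\mathbb EF}\le\mathbb Ee^{2\|\nabla F\|^2}$. This is the Maurey–Pisier inequality [7, Theorem 2.2], which holds even with $\pi^2/8$ in place of $2$.

If $0\le\lambda\le1/(16L^2)$, then (G2) applied to $\lambda F^2$ gives $\mathbb Ee^{\lambda F^2}\le e^{\lambda\mathbb EF^2}(\mathbb Ee^{\lambda F^2})^{1/2}$. Hence for such $\lambda$:

* **(G3)** $\mathbb Ee^{\lambda F^2}\le e^{2\lambda\mathbb EF^2}$.

The density of $\vartheta$ is bounded below, so each $\zeta_i$ can be realised as an $O(1)$-Lipschitz function of its own standard Gaussian variable. For $b\in\mathbb C^n$, Jensen's inequality gives
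$$\Big\|\sum_ib_iW_i\Big\|_2^2\le\sum_ip_i|b_i|^2\le\frac8r\|b\|^2.$$
So $K$ and $\phi$ are $O(r^{-1/2})$-Lipschitz maps from the Gaussian vector into $L^2$. Consequently $\sqrt X$, $|s-1|$ and $\|K-1\|_{\rm op}$ are $O(r^{-1/2})$-Lipschitz.

**Lemma 8.**

(a) *$\|X\|_{L^4}=O(D)$, and $\mathbb Ee^{\lambda X}\le e^{O(\lambda D)}$ for $0\le\lambda\le cr$.*

(b) *$\|\omega-1\|_{L^2}=O(\sqrt\varepsilon)$.*

(c) *$\mathbb P(\|K-1\|_{\rm op}>\eta)\le e^{-c\eta^2r}$.*

(d) *$\mathbb E\operatorname{Re}Q(\phi)\le-\frac38\ell\tau+O(\ell\beta)$.*

*Proof.* (a) We have $\mathbb E\phi(x)=\sum_i(a_i-1)d_i(x)$, so $\|\mathbb E\phi\|_2^2\le\beta$ by Jensen's inequality. Hoeffding's inequality gives $\|\phi(x)-\mathbb E\phi(x)\|_{L^8}=O(\|\gamma(x)\|)$. By Minkowski's inequality,
$$\|X\|_{L^4}\le\int\|\phi(x)\|_{L^8}^2\,dx=O(D).$$
The second assertion follows from (G3).

(b) Since $|s|\le5$, we have $se^{1-s}=1+O(|s-1|^2)$. Hence $|\omega-1|^2\le e^{O(m|s-1|^2)}-1$. Also $\mathbb Es=1$, so $\mathbb E|s-1|^2=O(\|p\|^2)=O(1/r)$. Now apply (G3).

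(c) Let $w_i=z_i-a_i$. These variables are independent, bounded and centred. Bounding the operator norm by the Schatten $4$-norm gives
$$\mathbb E\|K-\mathbb EK\|_{\rm op}^4\le\sum_{i,j,k,l}\mathbb E[w_i\bar w_jw_k\bar w_l]\,P_{ijkl},$$
where $P_{ijkl}$ is the probability that $W$ colours the edges of a $4$-cycle $i,j,k,l$ in order.

A term vanishes unless $i\in\{j,k,l\}$, and such colourings have total probability at most $2\kappa+\|p\|^2=O(\varepsilon)$. Also $|\mathbb EK-1|\le32\varepsilon$ pointwise. So $\mathbb E\|K-1\|_{\rm op}=O(\varepsilon^{1/4})\le\eta/2$, and (G1) applies.

(d) Let $\psi=\sum_i\zeta_i\gamma_i$. We first show that for every $x$ and $2\le k\le\Delta$,
$$\mathbb E(1+\psi(x))^k=1+\sum_{j=2}^k\binom kj\,j!\,\mathsf e_j(\gamma(x))\le1-\tfrac12\|\gamma(x)\|^2 . \tag{11}$$
The equality follows from the moments of $\zeta$ and from $\sum_i\gamma_i=0$. Newton's identities give $\mathsf e_2(\gamma)=-\frac12\|\gamma\|^2$ and $\mathsf e_j(\gamma)=O(\|\gamma\|^j)$. This proves (11) when $\|\gamma(x)\|\le c_0$, for a suitable $c_0$.

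Suppose $\|\gamma(x)\|>c_0$. Write $1+\psi(x)=\sum_id_i(x)\zeta_i+(1-\sum_ip_i\zeta_i)$. The last bracket has $L^2$ norm $O(r^{-1/2})$. Therefore
$$\mathbb E(1+\psi(x))^k=k!\,\mathsf e_k(d(x))+O(r^{-1/2})\le1-\|d(x)\|^2+O(r^{-1/2}).$$
The inequality holds because $k!\,\mathsf e_k(d)$ is the probability that $k$ samples from $d$ are distinct. Since $\|\gamma\|^2\le\|d\|^2+8/r$ and $r\ge1/\varepsilon$, this proves (11).

Integrating (11) gives $\mathbb EQ(\psi)\le-\ell\tau/2$. By (9), $\mathbb E\|\phi-\psi\|_2^2\le\beta+O(\varepsilon^2\tau)$. Also $\mathbb E\|\psi\|_2^2=O(\tau)$. So (8), part (a) and Cauchy–Schwarz give
$$\mathbb E|Q(\phi)-Q(\psi)|=O\Big(\ell\sqrt{D(\beta+\varepsilon^2\tau)}\Big)\le\frac{\ell\tau}8+O(\ell\beta).\qquad\square$$

### 5.4. Proof of (7)

On the event $\|K-1\|_{\rm op}\le\eta$, let $\Phi$ be the exponent in Lemma 7(b). Off this event, let $\Phi=Q(\phi)$. In both cases
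$$\Phi=Q(\phi)+O(\eta\ell X),\qquad\Phi=O(\ell X).$$

On the event we have $e^{m(1-s)}t(H,K)=\omega e^\Phi$. Off it, the two sides differ by at most $e^{O(m)}X$, by Lemma 7(a) and the bound on $\Phi$. By Lemma 8(a),(c) and Cauchy–Schwarz, their expectations differ by at most
$$De^{O(m)-c\eta^2r/2}\le\varepsilon De^{-m},$$
where we used $r\ge m/\varepsilon$.

Put $\tilde\omega=\omega/\mathbb E\omega$. By Lemma 8(b), $\mathbb E\omega=1+O(\sqrt\varepsilon)$ and $\|\tilde\omega-1\|_{L^2}=O(\sqrt\varepsilon)$. So (10) gives
$$Z/Z_p\le\big|\mathbb E[\tilde\omega e^\Phi]\big|+2\varepsilon De^{-m}. \tag{12}$$

By (8), $\|\nabla\operatorname{Re}Q(\phi)\|^2=O(\ell^2X/r)=O(\varepsilon\ell X)$. Hence (G2) and Lemma 8(a) give
$$\|e^{Q(\phi)}\|_{L^4}\le\exp\big(\mathbb E\operatorname{Re}Q(\phi)+O(\varepsilon\ell D)\big).$$
Lemma 8(a) also gives $\|e^{\Phi-Q(\phi)}\|_{L^4}\le e^{O(\eta\ell D)}$. For small $\eta$, Hölder's inequality and Lemma 8(d) now yield
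$$\|e^\Phi\|_{L^2}\le e^\Lambda,\qquad\text{where }\Lambda=-\ell\tau/3+C_1\ell\beta\ \ge\ -m. \tag{13}$$

Let $b=0$ if $\ell D\ge1$, and let $b=1$ otherwise. We claim that
$$\|e^\Phi-b\|_{L^2}=O(\ell D\,e^\Lambda).$$
If $\ell D\ge1$, this follows from (13). If $\ell D<1$, then $e^\Lambda\ge e^{-1/3}$, and Lemma 8(a) gives
$$\|e^\Phi-1\|_{L^2}\le\|\Phi\|_{L^4}\,\|e^{|\Phi|}\|_{L^4}=O(\ell D).$$

Since $\mathbb E(\tilde\omega-1)=0$, we have
$$\big|\mathbb E[\tilde\omega e^\Phi]\big|=\big|\mathbb Ee^\Phi+\mathbb E[(\tilde\omega-1)(e^\Phi-b)]\big|\le e^\Lambda\big(1+O(\sqrt\varepsilon\,\ell D)\big).$$
Substituting in (12) and using $e^{-m}\le e^\Lambda$, we obtain
$$Z/Z_p\le\exp\big(\Lambda+O(\sqrt\varepsilon\,\ell D)\big)\le\exp\big(-\ell\tau/4+O(\ell\beta)\big).$$
Finally, $\ell\beta\le128\,\varepsilon m^2\sigma$ by (9). This proves (7), and completes the proof of Theorem 1 with $C_\Delta=1/\varepsilon$. $\blacksquare$
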